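\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Definition}[theorem]{Definition}
\newtheorem{Sampling}[theorem]{Sampling}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\title[Universality class of the conic phase transition]{The universality class of the conic phase transition for heavy-tailed and sparse random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an $m\times n$ matrix with i.i.d.\ entries and $K\subset\R^n$ a closed convex cone. For Gaussian entries, the kernel of $A$ stops meeting $K$ when $m$ crosses the statistical dimension of $K$. Oymak and Tropp extended this to symmetric entries with more than four moments. We determine exactly which entry laws have this transition for every cone. (1) For dense matrices we give a necessary and sufficient condition. The resulting class lies strictly between the centered laws of finite variance and the centered laws in the Gaussian domain of attraction. (2) For sparse matrices with weights of finite variance we give a necessary and sufficient condition coupling sparsity and tail. With $n^\mu$ nonzero entries per row and tail index $\alpha$, it reads $\mu>1/2$ and $\alpha>2\mu/(2\mu-1)$. (3) At the critical index the transition becomes random, and the value of an associated linear program converges to a deformed Fr\'echet law. The proof adapts the resampling of large entries that Han used for the top eigenvalue of heavy-tailed Wigner matrices.
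\end{abstract}

\maketitle

\section{Introduction}

Consider a closed convex cone $K\subset\R^n$ and an $m\times n$ random matrix $A_m$. Whether $\ker A_m$ contains a nonzero point of $K$ decides the success of many convex recovery methods, including $\ell_1$ minimization. For Gaussian matrices the answer is governed by the statistical dimension
$$\delta(K):=\E|\Pi_Kg|^2,$$
where $\Pi_K$ is the Euclidean projection onto $K$ and $g$ is a standard Gaussian vector. Following work of Gordon \cite{Gor} and of Donoho and Tanner, it was shown by Amelunxen, Lotz, McCoy and Tropp \cite{ALMT} that $K\cap\ker A_m$ becomes trivial at $m=\delta(K)+O(\sqrt n)$.

Donoho and Tanner \cite{DT} observed Gaussian transitions in many other ensembles. They posed the problem of characterizing the universality class, and compared it with finding the domain of attraction in the central limit theorem. Sufficient conditions have been found since. Bayati, Lelarge and Montanari \cite{BLM} treated $\ell_1$ minimization for sub-Gaussian entries with a Gaussian component. The closest earlier work is that of Oymak and Tropp \cite{OT}, who located the transition at $\delta(K)+o(n)$ for every cone when the entries are independent, standardized and symmetric, with a bounded moment of order greater than four. Sub-exponential rows with separable penalties were considered in \cite{ASH}, and the transition for ellipsoid fitting was recently established in \cite{MW}. In the other direction, \cite{LM} and \cite{FXZT} construct heavy-tailed designs for which Gaussian recovery guarantees fail.

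These works do not say where universality ends. We solve the characterization problem for i.i.d.\ entries, in the setting of \cite{OT} where all convex cones are allowed. We find (1) the exact class of entry laws for dense matrices; (2) the exact relation between sparsity and tail for sparse matrices; and (3) a limit law in the crossover regime.

The starting point is the argument of Han \cite{Han} for Wigner matrices with critical tails. There the entries are resampled, following Aggarwal \cite{Agg}, to produce a full matrix of small independent entries and a sparse matrix of large ones. The universality principle of \cite{BrvH} handles the first, and the second produces the deformed Fr\'echet law of Diaconu \cite{Dia}. We use the same resampling, at a whole range of thresholds. Since our question is not spectral, we replace \cite{BrvH} by a universality principle for the effect of one row on the statistical dimension. Adding one row at a time is familiar from \cite{SV} and from leave-one-out arguments such as \cite{EK}.

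\subsection{Dense matrices}

\begin{Definition}\label{def}(Universal ensembles)
Let $\xi$ be a real random variable, not almost surely zero. Let $p=p_n\in[1/n,1]$ and $d=np$. Let $A_m$ be the $m\times n$ matrix with entries $a_{ij}=b_{ij}\xi_{ij}$, where the $\xi_{ij}$ are copies of $\xi$, the $b_{ij}$ are $\operatorname{Ber}(p)$, and all are independent. The ensemble is \emph{universal} if for every $\eps>0$, as $n\to\infty$ and uniformly over $m$ and over closed convex cones $K\subset\R^n$,
\begin{align}
m\ge\delta(K)+\eps n\quad&\Longrightarrow\quad \P(K\cap\ker A_m=\{0\})\to1,\label{S}\\
m\le\delta(K)-\eps n\quad&\Longrightarrow\quad \P(K\cap\ker A_m\ne\{0\})\to1.\label{F}
\end{align}
\end{Definition}

Write $\ell(x):=\E\min(\xi^2,x^2)$ and
\begin{equation}\label{J}
J(N):=\E\left[\frac{\xi^2}{\ell(N/|\xi|)}\,;\ \sqrt N<|\xi|\le N\right].
\end{equation}

\begin{theorem}\label{dense}
Let $p=1$ and let $\xi$ be arbitrary. The ensemble is universal if and only if
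\begin{equation}\label{star}
\lim_{N\to\infty}J(N)=0\qquad\text{and}\qquad\E\xi=0.
\end{equation}
(The first condition implies $\E|\xi|<\infty$.)
\end{theorem}

\begin{remark}
Every centered law of finite variance satisfies \eqref{star}, with no symmetry needed. Now let $\xi$ be symmetric with $\P(|\xi|>x)=x^{-2}(\log x)^{-r}$ for large $x$, where $0\le r\le1$. All these laws have infinite variance and lie in the Gaussian domain of attraction. For $r=1$ we have $\ell(x)\asymp\log\log x$ and $J(N)=O(1/\log\log N)$, so the ensemble is universal. For $r<1$ we have $\ell(N)/\ell(\sqrt N)\to2^{1-r}>1$, and Lemma \ref{tails} shows that it is not. The same lemma shows that \eqref{star} forces $\ell$ to be slowly varying. So the class lies strictly between the two classical ones.
\end{remark}

\subsection{Sparse matrices}

For $\theta>0$ put
$$Q_n(\theta):=\max_{1\le k\le n}\ kd\;\P\left(|\xi|>\theta d\sqrt{k/n}\right).$$

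\begin{theorem}\label{sparse}
Assume $\E\xi=0$ and $\E\xi^2=1$. The ensemble is universal if and only if $Q_n(\theta)\to0$ for every $\theta>0$. In particular:
\begin{enumerate}
\item (Bounded weights) If $\xi$ is bounded, it is universal if and only if $d/\sqrt n\to\infty$.
\item (Polynomial tails) If $d=n^\mu$ and $x^\alpha\P(|\xi|>x)\to c_*\in(0,\infty)$, it is universal if and only if $\mu>\frac12$ and $\alpha>\frac{2\mu}{2\mu-1}$.
\end{enumerate}
\end{theorem}

\subsection{The crossover regime}

At the critical exponent we study the linear program
$$\beta_n:=\min\left\{|z|_\infty:\ z\in\R^{n-1},\ A_m(\sqrt n,z)=0\right\},$$
with $\min\emptyset=\infty$. It asks how evenly the first column can be cancelled by the others. With $g_1$ a standard Gaussian variable, define
\begin{equation}\label{D}
D(\beta):=1-\min_{\lambda\ge0}\left(\lambda^2+\E(|g_1|-\beta\lambda)_+^2\right),\qquad\beta>0.
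\end{equation}
The minimizer is positive, so $D$ increases strictly and continuously from $0$ to $1$.

\begin{theorem}\label{cross}
Let $d=n^\mu$ with $\mu\in(\frac12,1)$, and let $\alpha=\frac{2\mu}{2\mu-1}$. Assume $\E\xi=0$, $\E\xi^2=1$ and $x^\alpha\P(|\xi|>x)\to c_*\in(0,\infty)$. If $m/n\to\gamma\in(0,1)$, then
$$\beta_n\ \overset{\mathrm{law}}{\longrightarrow}\ \max\left(D^{-1}(\gamma),\ \frac{\zeta}{\E|\xi|}\right),\qquad\text{where }\ \P(\zeta\le x)=e^{-c_*\gamma x^{-\alpha}},\quad x>0.$$
\end{theorem}

The atom $D^{-1}(\gamma)$ is the limit of $\beta_n$ for Gaussian matrices.

\begin{remark}
The question in \cite{DT} was posed for the simplex and the cross-polytope, and it allows dependent entries. Our sufficient conditions apply to the cones arising there, but the class for those cones alone may be larger. We do not determine it, and we give no rate for the $o(n)$ window.
\end{remark}

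\subsection{Plan of the paper}
Section \ref{sec2} develops the method and proves Theorem \ref{dense}. Theorem \ref{sparse} is proved in Section \ref{sec3}, and Theorem \ref{cross} in Section \ref{sec4}.

\section{Proof for dense matrices}\label{sec2}

Sections \ref{prelim}--\ref{adding} apply to any i.i.d.\ entries, whose law may depend on $n$. Cones are always closed and convex. Constants $c,C$ may depend on $\xi$ and on fixed parameters such as $\eps$, but never on $n$ or on the cone. We write whp for ``with probability $1-o(1)$''.

\subsection{Preliminary computations}\label{prelim}

Fix a cone $K$ and write $\Pi=\Pi_K$, $\delta=\delta(K)$. The function
\begin{equation}\label{var}
F(z):=\tfrac12|\Pi z|^2=\max_{x\in K}\left(\langle z,x\rangle-\tfrac12|x|^2\right)
\end{equation}
is convex, and $\nabla F=\Pi$ is $1$-Lipschitz. Its Hessian $H(z)$ exists almost everywhere and satisfies $0\preceq H\preceq I$; we set $H=0$ elsewhere. We have $\langle z,\Pi z\rangle=|\Pi z|^2$ and $\delta=n-\E\operatorname{dist}(g,K)^2$. The vector $g$ is independent of everything else, and $\E_g$ averages over $g$ only.

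Besides Gaussian concentration and the Poincar\'e inequality, we use four standard facts. For the first two see \cite{BLMa}.

(a) If $S$ has independent centered coordinates of variance one, bounded by $R$, and $\|B\|\le1$, Talagrand's convex concentration inequality gives
\begin{equation}\label{tal}
\P\left(\big||BS|-\|B\|_{\mathrm{HS}}\big|>y\right)\le Ce^{-y^2/(CR^2)}.
\end{equation}

(b) The variational formula for relative entropy gives, for $f\ge0$ and $w\in\R^n$,
\begin{equation}\label{ent}
\E f(g+w)\le\tfrac12|w|^2+\log\E e^{f(g)}.
\end{equation}

(c) For Lipschitz $f:\R^n\to\R^n$, the second order Stein identity \cite{BZ} reads
$$\E\left(\langle g,f(g)\rangle-\operatorname{div}f(g)\right)^2=\E|f(g)|^2+\E\tr\left(\nabla f(g)^2\right).$$

(d) For independent centered $X_j$ with $\sum\E X_j^2\le V$, the Fuk--Nagaev inequality \cite{Nag} gives
\begin{equation}\label{FN}
\P\Big(\Big|\sum X_j\Big|>x\Big)\le\sum\P(|X_j|>x/3)+C(V/x^2)^3.
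\end{equation}

\begin{lemma}\label{hess}
Let $S$ be as in (a), with $R\le n^{1/4}$. There is a set $\mathcal G\subset\{z:|z|\le2\sqrt n\}$ with $\P(S\notin\mathcal G)\le Cn^{-3}$ such that, for all $S\in\mathcal G$ and all $w\in\R^n$,
$$\E_g\left|\langle S,H(g+w)S\rangle-\delta\right|\le CR\sqrt n\left(|w|+\sqrt{\log n}\right).$$
\end{lemma}

\begin{proof}
Applying (c) to $f=\Pi(\cdot+w)$ gives $\E|\tr H(g+w)-\langle g,\Pi(g+w)\rangle|\le C(\sqrt n+|w|)$. Moreover $|\langle g,\Pi(g+w)\rangle-|\Pi g|^2|\le|g||w|$, and $\operatorname{Var}|\Pi g|^2\le4\delta$ by the Poincar\'e inequality. Hence
\begin{equation}\label{trace}
\E|\tr H(g+w)-\delta|\le C\sqrt n\,(1+|w|).
\end{equation}
Let $\rho(S,z)=\big||H(z)^{1/2}S|-\sqrt{\tr H(z)}\big|$ and $Z(S)=\E_g\exp(\rho(S,g)^2/(C'R^2))$. For $C'$ large, \eqref{tal} gives $\E Z(S)\le C$. Put $\mathcal G=\{|S|\le2\sqrt n,\ Z(S)\le n^3\}$. The probability bound follows from Markov's inequality and \eqref{tal} with $B=I$.

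For $S\in\mathcal G$, \eqref{ent} gives $\E_g\rho(S,g+w)^2\le CR^2(|w|^2+\log n)$ for every $w$. Also $|\langle S,H(z)S\rangle-\tr H(z)|\le3\sqrt n\,\rho(S,z)$. Combine these with \eqref{trace} and $R\ge1$.
\end{proof}

\subsection{Sampling procedure}

\begin{Sampling}\label{samp}
Let an entry law of finite variance and a threshold $T$ be given, with $\varpi:=\P(|a_{11}|>T)\le\frac12$. Independently at each site:
\begin{enumerate}
\item Draw a label $\chi\sim\operatorname{Ber}(\varpi)$.
\item Whatever the label is, draw $\bar a$ from the entry law conditioned on $|a_{11}|\le T$.
\item Draw $\hat a$ from the entry law conditioned on $|a_{11}|>T$ (take $\hat a=0$ if $\varpi=0$).
\item Use $(1-\chi)\bar a+\chi\hat a$ as the entry.
\end{enumerate}
\end{Sampling}

This is the resampling of \cite{Han}. Assume that $\bar a$ has standard deviation $\bar s>0$, and put
$$s=(1-\varpi)\bar s,\qquad R=\frac{2T}{\bar s},\qquad\sigma^2=\frac{4\E[a_{11}^2;|a_{11}|>T]+n(\E a_{11})^2}{s^2}.$$
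For a row $a=(a_j)_{j\le n}$, write
$$u:=a/s=S+L,\qquad S_j:=(\bar a_j-\E\bar a)/\bar s.$$
Then $S$ is as in (a). Given $S$, the $a_j$ are independent with mean $sS_j+\E a_{11}$. Their conditional variance is at most $\varpi\,\E[(\hat a_j-\bar a_j)^2\mid S]\le4\E[a_{11}^2;|a_{11}|>T]$. Therefore
\begin{equation}\label{cond}
\E[LL^{\mathsf T}\mid S]\preceq\sigma^2I\quad\text{almost surely}.
\end{equation}
Ordinary truncation would not give this bound, because a truncated entry equal to zero reveals that the entry may be large.

We call $(T,\kappa)=(T_n,\kappa_n)$ \emph{admissible} if
\begin{equation}\label{adm}
\sigma\to0,\qquad R+\log n=o(\kappa),\qquad R\kappa=o(\sqrt n).
\end{equation}
This implies $R=o(n^{1/4})$ and $\kappa=o(\sqrt n)$.

\subsection{Universality principle for one row}

Define the loss caused by a row $a$ as
$$Y:=|\Pi_Kg|^2-|\Pi_{K\cap a^\perp}g|^2\in[0,|g|^2].$$
Thus $\E_gY=\delta(K)-\delta(K\cap a^\perp)$. Note that $Y$ does not depend on the threshold $T$.

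\begin{lemma}\label{key}
Fix $\eps>0$ and $0<\eta\le\frac1{10}$. There is $c>0$ such that the following holds for large $n$. Suppose $\delta\ge\eps n$, $R\le n^{1/4}$ and $0<\tau\le c\sqrt n/R$, and put $t=\tau/\sqrt n$. There is an event $\mathcal R_\tau$, determined by $(g,S)$, such that:
\begin{enumerate}
\item $\P(\mathcal R_\tau^c)\le8e^{-c\tau^2}+n^{-2}$, and $\P(\mathcal R_\tau^c)\to0$ uniformly in $K$ for fixed $\tau$.
\item On $\mathcal R_\tau$ we have $|g|,|S|\le2\sqrt n$ and
$$F(g\pm tS)\le F(g)\pm t\langle\Pi g,S\rangle+\tfrac12(1+3\eta)t^2\delta.$$
\item Let $q$ be an almost sure upper bound for $\sup_{|v|=1}\P(|\langle v,L\rangle|>\eta\eps\sqrt n/2\mid S)$. For every event $\Omega$,
$$\P\left(Y>(1+\eta)t^2\delta,\ \Omega\right)\le\P\left(|\langle\Pi g,u\rangle|>(1-2\eta)t\delta,\ \Omega\right)+2q+\P(\mathcal R_\tau^c).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Put $h(r)=\langle S,H(g+rS)S\rangle\ge0$. By Fubini's theorem, for almost every $g$,
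\begin{align*}
U_r&:=\langle\Pi(g+rS)-\Pi g,S\rangle=\int_0^rh(r')\,dr',\\
V_r&:=F(g)-F(g+rS)+r\langle\Pi(g+rS),S\rangle=\int_0^rr'h(r')\,dr'.
\end{align*}
Let $\mathcal R_\tau$ be the event that $S\in\mathcal G$, that $|g|\le2\sqrt n$, and that for both signs
$$|U_{\pm t}\mp t\delta|\le\eta t\delta,\qquad|V_{\pm t}-\tfrac12t^2\delta|\le\tfrac12\eta t^2\delta.$$

(1) Fix $S\in\mathcal G$. For $|r|\le t$, Lemma \ref{hess} gives $\E_g|h(r)-\delta|\le bn$, where $b=CR(\tau+\sqrt{\log n})/\sqrt n$. Hence
$$\E_g|U_{\pm t}\mp t\delta|\le btn,\qquad\E_g|V_{\pm t}-\tfrac12t^2\delta|\le\tfrac12bt^2n.$$
For fixed $\tau$ we have $b\to0$, and Markov's inequality gives the second claim. In general $b\le\eta\eps/2$ if $c$ is small and $n$ is large. A violation then requires $U_{\pm t}$ to deviate from its mean by $\eta\eps\tau\sqrt n/2$, or $V_{\pm t}$ by $\eta\eps\tau^2/4$. These functions of $g$ have Lipschitz constants at most $4\sqrt n$ and $4\tau$ respectively. Gaussian concentration gives the first claim.

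(2) This follows from the identity $F(g+rS)-F(g)-r\langle\Pi g,S\rangle=rU_r-V_r$.

(3) Let $w_\pm=\Pi(g\pm tS)-\Pi g$. These vectors are determined by $(g,S)$ and have norm at most $2\tau$ on $\mathcal R_\tau$. So $\mathcal R_\tau\cap\{\max_\pm|\langle w_\pm,L\rangle|>\eta t\delta\}$ has probability at most $2q$.

Suppose that $\mathcal R_\tau$ holds, that $\max_\pm|\langle w_\pm,L\rangle|\le\eta t\delta$, and that $|\langle\Pi g,u\rangle|\le(1-2\eta)t\delta$. Then
$$\langle\Pi(g\pm tS),u\rangle=\langle\Pi g,u\rangle+U_{\pm t}+\langle w_\pm,L\rangle$$
is nonnegative for the upper sign and nonpositive for the lower one. By continuity, $x=\Pi(g+rS)$ lies in $K\cap a^\perp$ for some $|r|\le t$. Formula \eqref{var} for the cone $K\cap a^\perp$ gives
$$\tfrac12|\Pi_{K\cap a^\perp}g|^2\ge\langle g,x\rangle-\tfrac12|x|^2=F(g)-V_r.$$
Since $V_r\le\max(V_t,V_{-t})$, we get $Y\le(1+\eta)t^2\delta$.
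\end{proof}

Take $\eta=\frac1{10}$, and let $v_g\in K$ be the unit vector in the direction of $\Pi g$ (zero if $\Pi g=0$). As $\P(|g|>2\sqrt n)\le e^{-n/2}$, we obtain for $\log n\le\tau\le c\sqrt n/R$ the cruder bound
\begin{equation}\label{crude}
\P\left(Y>2\tau^2\delta/n,\ \Omega\right)\le\P\left(|\langle v_g,u\rangle|>\eps\tau/3,\ \Omega\right)+2q+O(n^{-2}).
\end{equation}

\begin{Proposition}\label{onerow}
Let $(T,\kappa)$ be admissible and put $Y^\flat:=\min(Y,\kappa^2\delta/n)$. For every $\eps>0$ we have $\E Y^\flat\to1$, uniformly over cones with $\delta\ge\eps n$.
\end{Proposition}

\begin{proof}
Fix $\eta$, and put $t_*=\kappa/\sqrt n$ and $\tau=t\sqrt n$. By Lemma \ref{key}(1) and dominated convergence,
$$\int_0^{t_*}2t\delta\,\P(\mathcal R_\tau^c)\,dt\le\int_0^\kappa2\tau\,\P(\mathcal R_\tau^c)\,d\tau\to0.$$

\emph{Upper bound.} By \eqref{cond} we may take $q=C\sigma^2/n$, and $\E\langle\Pi g,u\rangle^2\le(1+\sigma)^2\delta$. Lemma \ref{key}(3) then gives
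$$\E Y^\flat\le\int_0^{t_*}2(1+\eta)t\delta\,\P\left(Y>(1+\eta)t^2\delta\right)dt\le\frac{(1+\eta)(1+\sigma)^2}{(1-2\eta)^2}+o(1).$$

\emph{Lower bound.} For every $r\in\R$, \eqref{var} and the Lipschitz bound on $\nabla F$ give
$$\tfrac12|\Pi_{K\cap a^\perp}g|^2\le F(g+ru)\le F(g+rS)+r\langle\Pi(g+rS),L\rangle+\tfrac12r^2|L|^2.$$
Let $X=\langle\Pi g,S\rangle$ and $\eta\le\tau\le\kappa$. Suppose that $\mathcal R_\tau$ holds and $|X|\ge t\delta$, and choose $r=-t\operatorname{sign}X$. Then $|\Pi(g+rS)|\le3\sqrt n$. By \eqref{cond}, with conditional probability $1-O(\sigma^2)$ given $(g,S)$,
$$|\langle\Pi(g+rS),L\rangle|\le\tfrac12\eta t\delta,\qquad|L|^2\le\eta\delta.$$
In that case Lemma \ref{key}(2) yields $Y\ge(1-5\eta)t^2\delta$. Integrating over $t\in[\eta/\sqrt n,t_*]$,
$$\E Y^\flat\ge(1-5\eta)(1-o(1))\left(\delta^{-1}\E\min(X^2,t_*^2\delta^2)-\eta^2-o(1)\right).$$
Finally $\E X^2=\delta$ and $\E X^4\le(3+R^2)\E|g|^4$. Hence
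$$\E\min(X^2,t_*^2\delta^2)\ge\delta-\frac{\E X^4}{t_*^2\delta^2}\ge\delta-\frac{CnR^2}{\kappa^2}=(1-o(1))\delta.$$
Let $\eta\to0$ in both bounds.
\end{proof}

\subsection{Cones of small dimension}

We need two results on operator norms. Let $X$ be an $n\times n$ matrix with i.i.d.\ centered entries of variance $v^2$.
\begin{itemize}
\item If the entries are bounded by $R$, then whp $\|X\|\le C(v\sqrt n+R\sqrt{\log n})$ \cite{BvH}.
\item For any entry law and any $\eps\le\frac16$, with probability at least $1-7e^{-\eps n/12}$ one can set an $\eps n\times\eps n$ submatrix to zero so that the norm is at most $C_\eps v\sqrt n$ \cite[Theorem 1.1]{RV}.
\end{itemize}
The proof below separates nearly sparse vectors from the others, as in \cite{RuV}.

\begin{Proposition}\label{small}
Let $(T,\kappa)$ be admissible. For every $\eps\in(0,\frac13]$ there is $\eps'>0$ such that, uniformly over cones with $\delta(K)\le\eps'n$, whp $K\cap\ker A_{\lceil\eps n\rceil}=\{0\}$.
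\end{Proposition}

\begin{proof}
Sampling \ref{samp} gives
$$A_n/\bar s=X^S+X^L-X^N+(\E a_{11}/\bar s)\mathbf 1\mathbf 1^{\mathsf T},$$
where the entries of $X^S,X^L,X^N$ are the centered versions of $\bar a/\bar s$, $\chi\hat a/\bar s$ and $\chi\bar a/\bar s$. The last term has norm at most $\sigma\sqrt n$. The entries of $X^N$ are bounded by $R$ and have variance at most $\sigma^2$, so whp $\|X^N\|=o(\sqrt n)$. The entries of $X^L$ also have variance at most $\sigma^2$. By the second result above, whp there is a set $\mathcal I$ of $M\ge\eps n/2$ of the first $\lceil\eps n\rceil$ rows on which $X^L$ has norm $o(\sqrt n)$.

Choose $\mathcal I$ as a function of $X^L$, so that it is independent of $X^S$, and condition on it. Let $B$ be the restriction of $X^S$ to these rows. Whp $\|B\|\le C_1\sqrt M$, with $C_1=C_1(\eps)\ge1$. It suffices to show that whp $|Bx|\ge c\sqrt M$ for all unit $x\in K$.

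For a unit vector $x$, let $z$ be obtained by setting its $k$ largest coordinates in absolute value to zero, and put $e_k(x)=|z|$. Since $|z|_\infty^2\le1/(k+1)$, the variable $W_i=(Bz)_i$ satisfies
$$\E W_i^4\le P_k:=3+R^2/(k+1).$$
Suppose $e_k(x)\ge e$, and condition on $w=B(x-z)$, which is independent of the $W_i$. Put $Y_i=(W_i+w_i)^2$ if $|w_i|\le4$, and $Y_i=1_{|W_i|\le2}$ otherwise. Then $Y_i\le(Bx)_i^2$, $\E Y_i\ge3e^2/4$ and $\E Y_i^2\le CP_k$. Independent nonnegative variables satisfy $\P(\sum(Y_i-\E Y_i)\le-y)\le\exp(-y^2/(2\sum\E Y_i^2))$. Therefore
$$\P\left(|Bx|\le e\sqrt M/2\right)\le\exp\left(-e^4M/(C_2P_k)\right).$$
We draw two consequences, for fixed $e\in(0,1]$.
\begin{enumerate}
\item[(i)] Let $\mathcal T$ be a set of unit vectors with $e_k\ge e$. Suppose it contains an $e/(4C_1)$-net of log-cardinality at most $e^4M/(2C_2P_k)$. Then whp $|Bx|\ge e\sqrt M/4$ on $\mathcal T$.
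\item[(ii)] If $|Bx|\ge e\sqrt M$ for all $k$-sparse unit vectors, then $|Bx|\ge e\sqrt M/4$ whenever $e_k(x)\le e/(4C_1)$.
\end{enumerate}
Here (i) is a union bound, and (ii) is the triangle inequality.

Let $k_1=\lfloor n^{2/5}\rfloor$ and $k_2=\lfloor\sqrt n\rfloor$, and recall that $R^2\le\sqrt n$. Sets of $k$-sparse unit vectors have nets of log-cardinality $O(k\log n)$. Since $M/P_0\ge c\sqrt n$, (i) with $k=0$ applies to the $k_1$-sparse vectors. By (ii), the desired bound holds whenever $e_{k_1}(x)\le c_1$, for some $c_1>0$.

Since $M/P_{k_1}\ge cn^{9/10}$, (i) applies to the $k_2$-sparse vectors with $e_{k_1}>c_1$. So the bound holds for all $k_2$-sparse vectors, and by (ii) whenever $e_{k_2}(x)\le c_2$, for some $c_2>0$.

The remaining unit vectors of $K$ have $e_{k_2}>c_2$, and $P_{k_2}\le4$. Their Gaussian width is at most $\sqrt{\delta(K)}$. By Sudakov's inequality they contain an $r$-net of log-cardinality at most $C\eps'n/r^2$. Hence (i) applies once $\eps'$ is small.
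\end{proof}

\subsection{Adding the rows}\label{adding}

\begin{Proposition}\label{rows}
Let $(T,\kappa)$ be admissible.
\begin{enumerate}
\item Statement \eqref{S} holds.
\item Let $K^0\subset\R^n$ be a cone and $\Omega$ a set of rows with $\P(a\in\Omega)\to1$. Suppose that for every $\eps>0$, uniformly over cones $K\subset K^0$ with $\delta(K)\ge\eps n$,
\begin{equation}\label{rem}
\E\left[(Y-Y^\flat)1_{a\in\Omega}\right]\to0.
\end{equation}
Then \eqref{F} holds for all cones $K\subset K^0$ when the rows are i.i.d.\ with the law of $a$ conditioned on $\Omega$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $K_i=K\cap\ker A_i$ and $\delta_i=\delta(K_i)$, with $K_0=K$. Given $\eps'>0$, let $\nu$ be the first $i$ with $\delta_i<\eps'n$. For $i<\nu$, let $\Delta_i=\E_gY^\flat$, computed for the cone $K_i$ and row $i+1$. Then
$$0\le\Delta_i\le\min(\kappa^2,\delta_i-\delta_{i+1}).$$
By Proposition \ref{onerow}, $\Delta_i$ has conditional mean $1+o(1)$ given the first $i$ rows. Its conditional variance is thus at most $2\kappa^2=o(n)$. By Chebyshev's inequality for martingales, for $m\le2n$, whp
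\begin{equation}\label{mart}
\sum_{i<m\wedge\nu}\Delta_i=m\wedge\nu+o(n).
\end{equation}

(1) We may assume $\eps\le1$. Take $\eps'$ from Proposition \ref{small} with $\eps/3$ in place of $\eps$, and let $m_1=\lceil\delta_0+\eps n/2\rceil$. The left side of \eqref{mart} is at most $\delta_0$, so whp $\nu\le m_1$. The next $\lceil\eps n/3\rceil$ rows are independent of $K_{m_1}$, and whp they reduce it to $\{0\}$.

(2) Take $\eps'=\eps/2$. Under the conditioned law, $\Delta_i$ has conditional mean at most $1+o(1)$, so \eqref{mart} holds as an upper bound. By \eqref{rem}, the nonnegative terms $\delta_i-\delta_{i+1}-\Delta_i$ with $i<m\wedge\nu$ have a sum of expectation $o(n)$. Hence whp $\delta_{m\wedge\nu}\ge\delta_0-m-o(n)>\eps'n$. This forces $\nu>m$ and $K_m\ne\{0\}$.
\end{proof}

\subsection{Sufficiency}

Put $\varphi(x)=x^2\P(|\xi|>x)$ and $\psi(x)=x\E[|\xi|;|\xi|>x]$. The function $\ell$ is positive and nondecreasing on $(0,\infty)$, and $\ell(2x)\le4\ell(x)$.

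\begin{lemma}\label{tails}
If $J(N)\to0$, then $\varphi(x)\to0$. If $\varphi(x)\to0$, then $\psi(x)\to0$, $\ell(x)=O(\log x)$, and
\begin{equation}\label{ratio}
\ell(N)/\ell(\sqrt N)\le1+J(N)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
For $N\ge4$ we have $\E[\xi^2;N/2<|\xi|\le N]\le\ell(2)J(N)$. Hence $\varphi(x)\le\ell(2)\sum_{j\ge0}4^{-j}J(2^{j+1}x)$ for $x\ge2$, which gives the first claim. The bounds on $\psi$ and $\ell$ follow by integrating the tail. For \eqref{ratio}, use $\E[\xi^2;|\xi|\le x]=\ell(x)-\varphi(x)$ and $\E[\xi^2;\sqrt N<|\xi|\le N]\le\ell(\sqrt N)J(N)$.
\end{proof}

\begin{proof}[\proofname\ of Theorem \ref{dense}, sufficiency]
Assume \eqref{star}. Only $O(n^2)$ entries matter, and $n^2\P(|\xi|>n)\to0$. So we may take the entry law to be that of $\xi$ conditioned on $|\xi|\le n$. By Lemma \ref{tails}, $\E a_{11}=o(1/n)$ and $\E a_{11}^2=O(\log n)$.

Write $s_T,R_T$ for the quantities $s,R$ at threshold $T$. Then $s_T^2/\ell(T)\to1$ as $T\to\infty$, uniformly in $n\ge T$. By \eqref{ratio}, $\ell(n)/\ell(n^{1/16})\to1$. It follows that $(T,\kappa)=(n^{1/16},n^{1/3})$ is admissible. By Proposition \ref{rows}, with $K^0=\Omega=\R^n$, it remains to show that
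\begin{equation}\label{goal}
\E\left[Y;\ Y>\eps n^{2/3}\right]\to0\quad\text{uniformly over }\delta\ge\eps n.
\end{equation}
For this we resample at all thresholds up to $n^{1/5}$.

Fix $T_0\ge1$ such that $\varpi\le\frac12$ and $s_T^2\ge\ell(T)/4$ for $T_0\le T\le n$. Let $T_l=2^lT_0$ for $0\le l\le l_*$, where $T_{l_*}\in[n^{1/5},2n^{1/5})$. Put
$$y_l=\frac{n}{T_l^2\ell(T_l)}.$$
Apply \eqref{crude} at threshold $T_l$ with $\tau=c_1\sqrt{y_l}$. As $R_{T_l}\le4T_l/\sqrt{\ell(T_l)}$ and $\ell(T_l)\ge\ell(1)$, this is allowed for a small constant $c_1\le\frac12$. We get
\begin{equation}\label{level}
\P(Y>y_l)\le\P\left(|\langle v_g,a\rangle|>c\sqrt n/T_l\right)+2q+O(n^{-2}).
\end{equation}

We claim that one can take $q=o(1/n)$, uniformly in $l$. Given $S$, the coordinates of $s_{T_l}L=a-s_{T_l}S$ are independent, with mean $o(1/n)$ and variance $O(\log n)$. They are bounded in absolute value by $|a_j|+2T_l$. Moreover $\P(|a_j|>x\mid S)=\P(|a_j|>x)$ for $x\ge T_l$. Since $T_l=o(\sqrt n)$, \eqref{FN} gives for unit $v$
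$$\P\left(|\langle v,L\rangle|>c\sqrt n\mid S\right)\le2\sum_j\P\left(|\xi|>\frac{c'\sqrt n}{|v_j|}\right)+C\left(\frac{\log n}{n}\right)^3=o(1/n).$$
The last step uses $\varphi\to0$ and $\sum v_j^2=1$.

Now $y_{l_*}\le\eps n^{2/3}$, $y_{l-1}\le16y_l$, $y_0\ge cn$ and $\sum y_l\le Cn$. Since $Y\le|g|^2$, the expectation in \eqref{goal} is at most $C\sum_ly_l\P(Y>y_l)+o(1)$. The last two terms of \eqref{level} contribute $o(1)$ to this sum.

For the first term, condition on $v_g=v$ and use \eqref{FN} again. Its error term is $O((n^{-3/5}\log n)^3)=o(1/n)$. What remains, with $N_j=c\sqrt n/|v_j|\ge c\sqrt n$, is at most
\begin{equation}\label{main}
C\sum_{j:v_j\ne0}v_j^2\ \E\left[\sum_{l:\ T_l>N_j/|\xi|}\frac{(N_j/T_l)^2}{\ell(T_l)}\right].
\end{equation}
If $|\xi|>N_j$, the inner sum is at most $CN_j^2$. If $|\xi|\le N_j$, it is at most $2\xi^2/\ell(N_j/|\xi|)$, and it is empty unless $|\xi|>N_j/T_{l_*}\ge\sqrt{N_j}$. So \eqref{main} is at most $C\sup_{N\ge c\sqrt n}(\varphi(N)+J(N))$, which tends to zero.
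\end{proof}

\subsection{Necessity}

For $1\le k\le n/2$ and $\beta>0$, define the cone
$$K_{k,\beta}=\left\{(\lambda\sqrt{n/k}\,\mathbf 1_k,\ z):\ \lambda\ge0,\ z\in\R^{n-k},\ |z|_\infty\le\beta\lambda\right\}.$$
Call a row $a$ \emph{fatal} for $(k,\beta)$ if
$$\sqrt{n/k}\,\Big|\sum_{j\le k}a_j\Big|>\beta\sum_{j>k}|a_j|.$$
For such a row, $K_{k,\beta}\cap a^\perp=\{0\}$.

\begin{lemma}\label{fatal}
Fix $\beta\in(0,1]$ and $c>0$. Suppose that for infinitely many $n$ there is $k\le n/2$ such that a row is fatal for $(k,\beta)$ with probability at least $c/n$. Then the ensemble is not universal.
\end{lemma}

\begin{proof}
The point $x\in K_{k,\beta}$ with $\lambda=1$ and $z=\beta(\operatorname{sign}g_j)_{j>k}$ has $|x|^2\le2n$ and $\E\langle g,x\rangle\ge\beta n/\sqrt{2\pi}$. As $|\Pi g|\ge\langle g,x\rangle/|x|$, we get $\delta(K_{k,\beta})\ge\beta^2n/(4\pi)$. Among $\lfloor\beta^2n/(8\pi)\rfloor$ rows there is a fatal one with probability bounded away from zero. So \eqref{F} fails.
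\end{proof}

\begin{proof}[\proofname\ of Theorem \ref{dense}, necessity]
Assume that the ensemble is universal.

\emph{Step 1: $\varphi(x)\to0$.} If not, there are $c>0$ and arbitrarily large $x$ with $\varphi(x)\ge c\sup_{y\le x}\varphi(y)>0$. For such $x$, take $n=\lceil1/\P(|\xi|>x)\rceil$. Then
$$\E\min(|\xi|,x)\le\int_0^\infty\min\left(1,\frac{\varphi(x)}{cy^2}\right)dy\le C\sqrt{\varphi(x)}\le\frac{C'x}{\sqrt n}.$$
With probability at least $\frac13$, all of $|a_2|,\dots,|a_n|$ are at most $x$. By Markov's inequality, $\sum_{j>1}|a_j|\le12C'x\sqrt n$ with probability at least $\frac14$. Independently, $|a_1|>x$ with probability at least $1/n$. This contradicts Lemma \ref{fatal} with $k=1$ and $\beta=\min(1,1/(12C'))$.

\emph{Step 2: $\E\xi=0$.} By Step 1, $\E|\xi|<\infty$. If $\E\xi\ne0$, the law of large numbers shows that a row is whp fatal for $k=\lfloor n/2\rfloor$ and $\beta=|\E\xi|/\E|\xi|$.

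\emph{Step 3: $J(N)\to0$.} Suppose $J(N)\ge c_0>0$ along a sequence $N\to\infty$. Then $\E\xi^2=\infty$, so $\ell(x)\to\infty$. Put
$$I(N)=\E\left[\frac{\xi^2}{\ell(N/|\xi|)};\ 1<|\xi|\le N\right].$$
Splitting at $\sqrt N$ and using \eqref{ratio},
$$I(N)\ge\frac{\ell(\sqrt N)-O(1)}{\ell(N)}+J(N)\ge\frac1{1+J(N)}+J(N)-o(1)\ge1+\frac{c_0^2}{1+c_0}-o(1).$$
Fix $\eta>0$ such that eventually $I(N)\ge(1+\eta)^4$. Let $n=\lceil N^2\rceil$ and
$$K=\left\{(\lambda N,z):\ \lambda\ge0,\ z\in\R^{n-1},\ |z|\le\beta\lambda\sqrt n,\ |z|_\infty\le b\beta\lambda\right\}.$$
Let $g_j^b$ be $g_j$ clipped to $[-b,b]$. Whp $(N,\beta g_2^b,\dots,\beta g_n^b)\in K$. Testing $g$ against this point gives
$$\liminf\frac{\delta(K)}n\ge\frac{\beta^2(\E g_1g_1^b)^2}{1+\beta^2}.$$
Choose $\beta$ small and $b$ large so that the right side exceeds $\beta^2/(1+\eta)$. Let $m=\lfloor\beta^2n/(1+\eta)\rfloor$. Then \eqref{F} asserts that whp $K\cap\ker A_m\ne\{0\}$. We contradict this with a suitable combination of the rows.

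Let $\mathcal I=\{i\le m:1<|a_{i1}|\le N\}$. For $i\in\mathcal I$ put $x_i=N/|a_{i1}|$ and $y_i=a_{i1}/(N\ell(x_i))$, and set
$$Z=\sum_{i\in\mathcal I}\frac{a_{i1}^2}{\ell(x_i)}.$$
We have $\E Z=mI(N)$, and $\operatorname{Var}Z\le Cm\E[\xi^4;|\xi|\le N]=o(n^2)$ by Step 1. So whp $Z=(1+o(1))mI(N)\ge(1-o(1))(1+\eta)^3\beta^2n$.

For $j\ge2$ write $\sum_{i\in\mathcal I}y_ia_{ij}=v_j'+v_j''$. Here $v'_j$ collects the centered versions of $y_ia_{ij}1_{|a_{ij}|\le x_i}$, and $v_j''$ those of $y_ia_{ij}1_{|a_{ij}|>x_i}$. Given the first column,
$$\E|v'|^2\le n\sum_{i\in\mathcal I}y_i^2\ell(x_i)=\frac n{N^2}Z,\qquad\E|v''|_1\le\frac{2n}{N^2}\sum_{i\in\mathcal I}\frac{a_{i1}^2\psi(x_i)}{\ell(x_i)}.$$
For each fixed $M$, the last sum has expectation at most
$$mI(N)\sup_{x\ge M}\psi(x)+Cm\,\E[\xi^2;N/M<|\xi|\le N].$$
The second term is $o(m)$ by Step 1, and $\psi\to0$. Hence whp $|v''|_1=o(Z)$. By Markov's inequality, $|v'|\le(1+\eta)\sqrt{nZ}/N$ with probability at least $1-(1+\eta)^{-2}$.

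On these events, any $(\lambda N,z)\in K\cap\ker A_m$ satisfies
$$\lambda Z=-\langle v'+v'',z\rangle\le\beta\lambda\left(\sqrt n|v'|+b|v''|_1\right)\le\lambda Z\left((1+\eta)^{-1/2}+o(1)\right).$$
So $\lambda=0$. The intersection is therefore trivial with probability bounded away from zero, a contradiction.
\end{proof}

\section{Proof for sparse matrices}\label{sec3}

In this section and the next, $\E\xi=0$ and $\E\xi^2=1$.

\subsection{Sampling and initial estimate}

Suppose that a sequence $\vartheta=\vartheta_n$ satisfies
\begin{equation}\label{theta}
\vartheta\to0,\qquad\vartheta\ge n^{-1/20},\qquad\vartheta^{3/2}d/\sqrt n\to\infty.
\end{equation}

\begin{lemma}\label{sp}
The pair $(T,\kappa)=(\vartheta^{-1/2},\vartheta\sqrt d)$ is admissible. Uniformly over cones with $\delta(K)\ge\eps n$ and over sets of rows $\Omega$,
\begin{equation}\label{sp1}
\E\left[(Y-Y^\flat)1_{a\in\Omega}\right]\le4n\sup_{v\in K,\,|v|=1}\P\left(|\langle v,a\rangle|>\frac{\eps\vartheta d}{7\sqrt n},\ a\in\Omega\right)+o(1).
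\end{equation}
Moreover, for fixed $c>0$ and uniformly over $|v|\le1$,
\begin{equation}\label{sp2}
n\,\P\left(|\langle v,a\rangle|>\frac{c\vartheta d}{\sqrt n}\right)\le d\sum_j\P\left(|v_j\xi|>\frac{c\vartheta d}{3\sqrt n}\right)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Since $T\to\infty$, we have $s^2\sim\bar s^2\sim p$, $\sigma\to0$ and $R\sim2\sqrt{n/(\vartheta d)}$. Then \eqref{adm} follows from \eqref{theta}. For \eqref{sp1}, apply \eqref{crude} with $\tau=\kappa/2$ and $q=C\sigma^2/n$, and use $Y\le|g|^2$ and $\E[|g|^2;|g|>2\sqrt n]\to0$. The bound \eqref{sp2} is \eqref{FN} with $V=p$, whose error term is $O((\vartheta^2d)^{-3})=o(1/n)$.
\end{proof}

\subsection{Finishing the proof}

\begin{proof}[\proofname\ of Theorem \ref{sparse}]
\emph{Sufficiency.} The term $k=1$ of $Q_n$ and $d\ge1$ give $\P(|\xi|>\theta d/\sqrt n)\to0$ for every $\theta$. Hence $d/\sqrt n\to\infty$. Choose $\vartheta$ decreasing so slowly that \eqref{theta} holds and $Q_n(\vartheta^2)\to0$.

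Consider the sum in \eqref{sp2}, where $c\vartheta/3\ge\vartheta^2$ for large $n$. If $v_j^2\ge1/n$, take $k=\lfloor v_j^{-2}\rfloor$ in the definition of $Q_n$. This bounds the $j$th term, including the factor $d$, by $2v_j^2Q_n(\vartheta^2)$. If $v_j^2<1/n$, taking $k=n$ bounds it by $Q_n(\vartheta^2)/n$. The total is at most $3Q_n(\vartheta^2)\to0$. So \eqref{rem} holds with $K^0=\Omega=\R^n$, and Proposition \ref{rows} applies.

\emph{Necessity.} Suppose $Q_n(\theta)\ge c_0$ along a subsequence. We may assume $\theta\le1$. If $d$ is bounded along a further subsequence, then with probability at least $c/n$ the only nonzero entry of a row is the first. Such a row is fatal for $(1,1)$, and Lemma \ref{fatal} applies.

Now let $d\to\infty$. Replace the maximizing $k$ by $\min(k,\lfloor n/2\rfloor)$ and put $y=\theta d\sqrt{k/n}$. Then $k\,\P(|a_1|>y)\ge c_0/(3n)$. For $j\le k$, consider the events
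$$\Big\{|a_j|>y,\quad\max_{i\le k,\,i\ne j}|a_i|\le y,\quad\Big|\sum_{i\le k,\,i\ne j}a_i\Big|\le y/2\Big\}.$$
They are disjoint. As $kp/y^2=1/(\theta^2d)\to0$, Chebyshev's inequality shows that each has probability $(1-o(1))\P(|a_1|>y)$. On their union, $\sqrt{n/k}\,|\sum_{j\le k}a_j|>\theta d/2$. Independently, $\sum_{j>k}|a_j|\le2d$ with probability at least $\frac12$. So a row is fatal for $(k,\theta/4)$ with probability at least $c/n$, and Lemma \ref{fatal} applies again.

\emph{Special cases.} We have seen that $d/\sqrt n\to\infty$ is necessary. For bounded $\xi$ it makes $Q_n(\theta)$ vanish for large $n$. In case (2), finite variance forces $\alpha>2$. For $\mu>\frac12$ this gives $Q_n(\theta)\asymp d(d/\sqrt n)^{-\alpha}=n^{\mu-\alpha(\mu-1/2)}$.
\end{proof}

\section{Proof in the crossover regime}\label{sec4}

Let $N=d/\sqrt n$. The critical value of $\alpha$ means that $dN^{-\alpha}=1$. Take $\vartheta=1/\log\log n$, which satisfies \eqref{theta}. Observe that $\beta_n\le\beta$ if and only if $K_{1,\beta}\cap\ker A_m\ne\{0\}$. Also
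$$\frac1n\operatorname{dist}(g,K_{1,\beta})^2=\min_{\lambda\ge0}\Big((\lambda-g_1/\sqrt n)^2+\frac1n\sum_{j\ge2}(|g_j|-\beta\lambda)_+^2\Big).$$
The law of large numbers, together with convexity in $\lambda$, gives $\delta(K_{1,\beta})/n\to D(\beta)$.

\subsection{The exceptional rows}

Let $\Omega=\{a:|a_1|\le\vartheta^2N\}$, and call a row exceptional if it lies outside $\Omega$. Put $\zeta_n=\max_{i\le m}|a_{i1}|/N$. Then
$$\P(\zeta_n\le x)=\left(1-p\,\P(|\xi|>xN)\right)^m\to e^{-c_*\gamma x^{-\alpha}}.$$
The expected number of exceptional rows is $O(\vartheta^{-2\alpha})$, so whp there are at most $\log n$ of them.

Let $\Lambda$ be the set of columns $j\ge2$ in which some exceptional row is nonzero. For an exceptional row $i$, let $\Lambda_i\subset\Lambda$ be the set of columns in which it is the only nonzero exceptional row. Condition on the first column. Since $p\log n\to0$, both $\sum_{j\ge2}|a_{ij}|$ and $\sum_{j\in\Lambda_i}|a_{ij}|$ are sums of i.i.d.\ terms, with total mean $(1+o(1))d\,\E|\xi|$ and variance at most $d$. By Chebyshev's inequality and a union bound, whp, for all exceptional $i$,
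\begin{equation}\label{exc}
\sum_{j\ge2}|a_{ij}|\sim\sum_{j\in\Lambda_i}|a_{ij}|\sim d\,\E|\xi|,\qquad|\Lambda|\le2d\log n=o(n).
\end{equation}

\subsection{Completing the proof}

\begin{proof}[\proofname\ of Theorem \ref{cross}]
If $\beta<D^{-1}(\gamma)$, then Lemma \ref{sp} and Proposition \ref{rows}(1) give $\P(\beta_n\le\beta)\to0$. Fix $\beta>D^{-1}(\gamma)$ and $\eta\in(0,\beta)$.

Suppose that \eqref{exc} holds and $\zeta_n>(\beta+\eta)\E|\xi|$. Then the row attaining $\zeta_n$ is exceptional and fatal for $(1,\beta)$. Hence
\begin{equation}\label{up}
\P(\beta_n\le\beta)\le\P\left(\zeta_n\le(\beta+\eta)\E|\xi|\right)+o(1).
\end{equation}

For the converse, condition on the positions and values of the exceptional rows. Assume that they satisfy \eqref{exc} and $|a_{i1}|\le(\beta-\eta)N\E|\xi|$. Define
$$h_j=-\frac{\sqrt n\,a_{i1}\operatorname{sign}(a_{ij})}{\sum_{l\in\Lambda_i}|a_{il}|}\quad\text{for }j\in\Lambda_i,$$
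and $h_j=0$ for all other $j\in\Lambda$. Then $|h_j|\le\beta$ for large $n$. The cone
$$K'=\left\{(\lambda\sqrt n,z)\in K_{1,\beta}:\ z_j=h_j\lambda\text{ for all }j\in\Lambda\right\}$$
is orthogonal to every exceptional row. Taking for $\lambda$ the minimizer in \eqref{D} gives
$$\E\operatorname{dist}(g,K')^2\le n(1-D(\beta))+O(1+|\Lambda|).$$
Thus $\delta(K')\ge(D(\beta)-o(1))n\ge m+cn$.

The other rows are i.i.d.\ with the law of $a$ conditioned on $\Omega$. We verify \eqref{rem} for $K^0=K_{1,\beta}$. A unit vector $v\in K^0$ has $|v_j|\le\beta/\sqrt n$ for $j\ge2$, and $|v_1a_1|\le\vartheta^2d/\sqrt n$ on $\Omega$. Use \eqref{sp1}, and then apply \eqref{sp2} to $(0,v_2,\dots,v_n)$. This gives
$$\E\left[(Y-Y^\flat)1_{a\in\Omega}\right]\le Cnd\,\P(|\xi|>c\vartheta d)+o(1)\le C\vartheta^{-\alpha}n^{1-\alpha/2}+o(1),$$
which tends to zero because $\alpha>2$. By Proposition \ref{rows}(2), whp $K'$ contains a nonzero vector orthogonal to the remaining rows. Hence
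\begin{equation}\label{low}
\P(\beta_n\le\beta)\ge\P\left(\zeta_n\le(\beta-\eta)\E|\xi|\right)-o(1).
\end{equation}
Let $n\to\infty$ and then $\eta\to0$ in \eqref{up} and \eqref{low}. We obtain $\P(\beta_n\le\beta)\to\P(\zeta\le\beta\E|\xi|)$ for every $\beta>D^{-1}(\gamma)$, which proves the theorem.
\end{proof}

\end{document}
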